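\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hypo}[thm]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CA}{\mathcal A}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CU}{\mathcal U}
\newcommand{\del}{\partial}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title[Compactness near stable Hamiltonian structures]{Cauchy-Riemann maps near stable Hamiltonian structures: energy bounds and compactness beyond the Morse-Bott case}
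\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The compactness theorem of symplectic field theory (SFT) requires a Hamiltonian structure that is both stable and of Morse-Bott type. We first show that in every odd dimension at least five these two requirements can be incompatible: there are $C^2$-open sets of stable structures none of which is Morse-Bott.

We then show that stability can be given up. The a priori bound on the Hofer energy persists, up to any prescribed energy level, for all Hamiltonian structures $C^0$-close to a stable one. Using the three-interval method, we prove uniqueness of asymptotic limits and compactness for Morse-Bott and for arbitrary real analytic structures, stable or not. Hence SFT compactness up to any given energy holds for every stable Hamiltonian structure, in every dimension, after an arbitrarily small perturbation. As an application, every hypersurface $C^1$-close to a stable hypersurface of $\R^{2n+2}$ carries a closed characteristic.
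\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a closed manifold of dimension $2n+1$. A \emph{Hamiltonian structure} is a closed two-form $\omega$ such that $\omega^n$ vanishes nowhere. A \emph{framing} of $\omega$ is a one-form $\lambda$ such that $\lambda\wedge\omega^n$ vanishes nowhere. It determines a vector field $R$ and a splitting by
$$
R\rfloor\omega=0,\qquad \lambda(R)=1,\qquad TM=\R\{R\}\oplus\xi,\quad \xi=\ker\lambda .
$$
We write $\phi^t$ for the flow of $R$ and $\pi:TM\to\xi$ for the projection.

\begin{defn}[Hamiltonian Triad]
A \emph{triad} $(\omega,\lambda,J)$ consists of a Hamiltonian structure, a framing, and an $\omega$-compatible complex structure $J$ on $\xi$. The triad, or the pair $(\omega,\lambda)$, is \emph{stable} if $R\rfloor d\lambda=0$. Two triads are called close if the $\omega$'s and $J$'s are $C^0$-close and the $\lambda$'s are $C^1$-close.
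\end{defn}

We extend $J$ to $\R\times M$ by $J\del_r=R$, and use the metric $dr^2+\lambda^2+\omega(\pi\cdot,J\pi\cdot)$. A map $u=(a,w):(\Sigma,j)\to\R\times M$ is $J$-holomorphic if
\begin{equation}\label{eq:CR}
\pi dw\circ j=J\pi dw,\qquad w^*\lambda\circ j=da .
\end{equation}
Its $\omega$-energy and its Hofer energy are
$$
E(u)=\int_\Sigma w^*\omega,\qquad
H(u)=\sup\Big\{\int_\Sigma \varphi(a)\,da\wedge w^*\lambda\ \Big|\ \varphi\ge0,\ \int_\R\varphi=1\Big\}.
$$
A \emph{finite energy curve} is a solution with $E+H<\infty$ on a closed connected Riemann surface with finitely many punctures. A \emph{closed orbit} is a loop $\gamma:S^1=\R/\Z\to M$, not necessarily simple, with $\dot\gamma=\tau R(\gamma)$ and $\tau\ne0$. Its period is $|\tau|$.

\begin{defn}[Morse-Bott Type]
We call $\omega$ \emph{Morse-Bott} if, for the return map $P$ of each closed orbit, $\Fix P$ is locally a submanifold with tangent space $\ker(dP-1)$.
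\end{defn}

This includes the nondegenerate case, and it follows from the definitions used in \cite{bourgeois,BEHWZ,OW}.

The compactness theorem of Bourgeois, Eliashberg, Hofer, Wysocki and Zehnder \cite{BEHWZ} (see also \cite{CM}) makes two assumptions. The first is stability, which bounds $H$ in terms of homological data. Without it one only has the exponential area bounds of Fish and Hofer \cite{FH}. The second is the Morse-Bott condition, which controls punctures and long cylinders \cite{HWZ,bourgeois,OW}. Without it a puncture may have many asymptotic limits, as Siefring showed \cite{siefring}. It remains the standard hypothesis for asymptotic results; see for instance \cite{groman,LS}.

For contact forms the second assumption is generic. For stable Hamiltonian structures it is a real restriction, because a perturbation usually destroys stability \cite{CFP}. Cieliebak and Volkov \cite{CV} identified this as a problem for the foundations of SFT. They proved that in dimension three the Morse-Bott condition can be achieved by a $C^1$-small stable homotopy, although nondegeneracy in general cannot. Cardona and Gironella \cite{CG} showed that nondegenerate stable structures fail to be $C^2$-dense in higher dimensions as well. As far as we know, two questions have remained open in dimensions five and higher. Are Morse-Bott stable structures dense? Can the compactness theorem be made available for an arbitrary stable structure by a small perturbation?

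We answer the first question negatively in the $C^k$ topology for each $2\le k\le\infty$, and the second positively at each energy level. Part \ref{part:geom} contains the geometry of closed orbits and Part \ref{part:an} the analysis.

\subsection{Structure of the locus of closed orbits}

\begin{thm}[Failure of Density]\label{thm:nondense}
Let $M$ be a closed connected manifold of dimension at least five with a cooriented contact structure. Then there is a stable pair $(\omega,\lambda)$ on $M$ with the following properties.
\begin{enumerate}
\item It is joined through stable pairs to $(d\lambda_0,\lambda_0)$, for a contact form $\lambda_0$ of the given structure.
\item For every stable pair $(\omega',\lambda')$ that is $C^2$-close to $(\omega,\lambda)$, the form $\omega'$ is neither Morse-Bott nor real analytic.
\end{enumerate}
\end{thm}

The eigenvalues of $d\lambda$ relative to $\omega$ are first integrals of a stable flow, a fact already exploited in \cite{CV,CG}. We find $n$ further first integrals, which force an open set of closed orbits to survive every stable perturbation.

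\subsection{Energy bounds and the three-interval method}

In view of Theorem \ref{thm:nondense} we perturb $\omega$ out of the stable class. We say that a solution $u=(a,w)$ is \emph{proper over} an open interval $I$ if $\Sigma$ has no boundary and $a:\Sigma\to I$ is proper. The topology of $\Sigma$ is arbitrary. The \emph{flux}
$$
\ell(r)=\int_{\{a=r\}}w^*\lambda\ \ge 0
$$
then extends continuously from the regular values of $a$ to $I$, and $H(u)=\sup\ell$ (see Section \ref{sec:flux}). For any triad put
\begin{equation}\label{eq:Ke}
K=\sup_{v\in\xi,\ |v|=1}|d\lambda(v,Jv)|,\qquad \e=\sup_M|R\rfloor d\lambda| .
\end{equation}

\begin{thm}[Persistence of the Energy Bound]\label{thm:flux}
Let $(\omega_0,\lambda_0,J_0)$ be a stable triad with constant $K=K_0$, and let $E_0,T,\delta>0$. There is a neighborhood $\CU$ of this triad in the space of all triads with the following property. Let $u$ solve \eqref{eq:CR} for a triad in $\CU$. Suppose that $u$ is proper over $I$, that $E(u)\le E_0$, and that $\ell(r_0)\le T$ for some $r_0\in I$. Then
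$$
\ell(r)<\ell(r_0)+K_0E(u)+\delta\qquad\text{for all }r\in I .
$$
\end{thm}

The point is that $\CU$ does not depend on the length of $I$. The next result does not assume stability. Only $\omega$ is required to be analytic; $\lambda$ and $J$ are merely smooth.

\begin{thm}[Convergence at a Puncture]\label{thm:conv}
Let $\omega$ be Morse-Bott or real analytic, and let $u=(a,w)$ be a solution on $[0,\infty)\times S^1$ with $E(u)+H(u)<\infty$. Then either the puncture is removable, or $w(s,\cdot)$ converges in $C^\infty(S^1)$ to a single closed orbit $\gamma$ and $\del_sa\to\tau$, where $\dot\gamma=\tau R(\gamma)$. The $L^2$-distance from $w(s,\cdot)$ to $\gamma$ is $O(s^{-c})$ for some $c>0$, and is $O(e^{-cs})$ in the Morse-Bott case.
\end{thm}

A puncture is called positive if $\tau>0$. Convergence to a holomorphic building is recalled in Definition \ref{defn:building}.

\begin{thm}[Compactness]\label{thm:compact}
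Let $(\omega_0,\lambda_0,J_0)$ be any stable triad and let $E_0,T>0$. It has a neighborhood $\CU$ such that the following holds for every triad $(\omega,\lambda,J)\in\CU$ with $\omega$ Morse-Bott or real analytic. Every sequence of finite energy curves of fixed genus, with $E\le E_0$ and with total period at most $T$ at the positive punctures, has a subsequence converging to a holomorphic building.

Such triads exist arbitrarily $C^\infty$-close to $(\omega_0,\lambda_0,J_0)$, with $\lambda=\lambda_0$ and $[\omega]=[\omega_0]$.
\end{thm}

Theorem \ref{thm:cob} is the version for cobordisms. If $\omega_0$ is itself analytic, no perturbation is needed. Thus SFT compactness holds at all energies for every real analytic contact form, however degenerate.

Stable hypersurfaces of $\R^{2n+2}$ carry closed characteristics \cite{HZ}, but stability is not an open condition. Theorem \ref{thm:flux} shows that the conclusion persists anyway.

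\begin{cor}\label{cor:weinstein}
Let $M\subset\R^{2n+2}$ be a closed connected hypersurface on which the standard symplectic form admits a stable framing. Then every smooth hypersurface sufficiently $C^1$-close to $M$ carries a closed characteristic.
\end{cor}

One cannot replace $C^1$ by $C^0$ here \cite{ginzburg}.

Proposition \ref{prop:short} and Lemma \ref{lem:three} use a technique from the work of Oh and Wang \cite{OW} on Morse-Bott contact forms. They split the derivative of the map into a $\xi$-component and a Reeb component. Each is estimated by comparing a unit interval with its two neighbors, as in Mundet i Riera and Tian \cite{MT}, and the kernel is removed by a center of mass. No convergence of the map is needed in advance, and inhomogeneous terms are allowed. In our setting an unstable framing feeds the $\xi$-component into the Reeb component to first order, and we treat this as an inhomogeneous term. The proof of Theorem \ref{thm:flux} has a step resembling their division of the line into good and bad intervals, with the intervals now taken in the target.

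At degenerate orbits there is no linear three-interval inequality for the $\xi$-component. There we use the gradient inequality of \L ojasiewicz \cite{loj}, in the manner of Simon \cite{simon} and of Morgan, Mrowka and Ruberman \cite{MMR}. A related use of analyticity for Lagrangian boundary conditions appears in \cite{SV}.

\begin{rem}
The neighborhood $\CU$ depends on the energy bound. We do not treat transversality or gluing, so no SFT invariants are constructed here. Theorem \ref{thm:nondense} does not decide density in the $C^1$ topology.
\end{rem}

\part{Hamiltonian geometry and the locus of closed orbits}\label{part:geom}

No holomorphic curves appear in this part.
\begin{itemize}
\item Section \ref{sec:nbhd} reduces the period and the action near a closed orbit to functions on a disc.
\item Section \ref{sec:nondense} proves Theorem \ref{thm:nondense}.
\end{itemize}

\section{Neighborhoods of closed orbits}\label{sec:nbhd}

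By the flow box theorem there are $\tau_0,c>0$ such that
\begin{equation}\label{eq:short}
\dist(\phi^t(x),x)\ge c\,t\qquad(x\in M,\ 0\le t\le\tau_0).
\end{equation}
In particular all periods exceed $\tau_0$. The set $\CO_T$ of closed orbits of period at most $T$ is compact in $C^\infty(S^1,M)$.

\subsection{Reduction to a transverse disc}

Fix a closed orbit $\gamma$. Take a small disc $D$ through $\gamma(0)$ transverse to $R$, and identify it with a ball centered at $0\in\R^{2n}$. Let $P$ be the return map, with return time close to $\tau$. If $\omega$ is analytic we choose $D$ and its coordinates analytic. Then $P$ is analytic, since it is a holonomy map of the analytic line field $\ker\omega$.

For $y\in D$ near $0$, let $c_y$ be the loop which follows the flow from $y$ to $P(y)$ and returns along the segment $y_\mu=(1-\mu)P(y)+\mu y$, $0\le\mu\le1$.

\begin{lem}\label{lem:dF}
Let $\alpha$ be a one-form near the image of $\gamma$ with $R\rfloor d\alpha=0$, and put $F_\alpha(y)=\int_{c_y}\alpha$. Then
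\begin{equation}\label{eq:dF}
dF_\alpha(y)v=\int_0^1 d\alpha_{y_\mu}\big((1-\mu)\,dP(y)v+\mu v,\ y-P(y)\big)\,d\mu .
\end{equation}
In particular $|dF_\alpha(y)|\le C|P(y)-y|$.
\end{lem}

\begin{proof}
The first variation of $\int_c\alpha$ along a variation field $V$ of a closed curve $c$ is $\int d\alpha(V,\dot c)$. The part of $c_y$ tangent to $R$ contributes nothing.
\end{proof}

\subsection{The set of periods}

Let $\CP\subset[0,\infty)$ be the set of finite sums of periods, including the empty sum $0$.

\begin{lem}\label{lem:null}
Suppose $(\omega,\lambda)$ is stable. Then $\CP$ is closed and has measure zero. If a return map is the identity near $0$, then its return time is constant near $0$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:dF} to $\alpha=\lambda$. Each fixed point of $P$ is a critical point of $F_\lambda$, and the critical value is the return time. This proves the last assertion.

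By compactness of $\CO_T$, every period up to $T$ is a critical value of one of finitely many smooth functions $F_i$ on discs. An element of $\CP\cap[0,T]$ is a sum of at most $T/\tau_0$ periods. If nonzero, it is therefore a critical value of one of finitely many functions $F_{i_1}(y_1)+\dots+F_{i_m}(y_m)$, and Sard's theorem applies. Closedness follows from compactness of $\CO_T$ and the bound on the number of terms.
\end{proof}

\subsection{The gradient inequality}

We use the theorem of \L ojasiewicz \cite{loj} in this form: if $F$ is real analytic near $0\in\R^m$ and $F(0)=0$, then $|F|^{1-\theta}\le C|dF|$ near $0$ for some $\theta\in(0,\frac12]$.

\begin{prop}\label{prop:loj}
Let $\omega$ be Morse-Bott or real analytic, and let $T>0$. On a $C^1$-neighborhood of $\CO_T$ in the loop space there is a function $\CA$ such that
\begin{equation}\label{eq:loj}
d\CA(z)V=\int_{S^1}\omega(V,\dot z)\,dt,\qquad |\CA(z)|^{1-\theta}\le C\|\pi\dot z\|_{L^2}
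\end{equation}
for some $\theta\in(0,\frac12]$ and $C>0$. In the Morse-Bott case $\theta=\frac12$.
\end{prop}

\begin{proof}
Fix $\gamma\in\CO_T$, and write $\omega=d\alpha$ on a tubular neighborhood of its image. Put
$$
\CA_\gamma(z)=\int_z\alpha-\int_\gamma\alpha,\qquad F=F_\alpha-F_\alpha(0).
$$
We claim that
\begin{equation}\label{eq:Floj}
|F(y)|^{1-\theta}\le C|P(y)-y| .
\end{equation}
In the analytic case $F$ is analytic by \eqref{eq:dF}, and the claim follows from the \L ojasiewicz inequality and Lemma \ref{lem:dF}. In the Morse-Bott case $F$ and $dF$ vanish on $\Fix P$ near $0$. Hence $|F(y)|\le C\dist(y,\Fix P)^2\le C|P(y)-y|^2$.

A loop $z$ close to $\gamma$ can be written as $z(t)=\phi^{\sigma(t)}(y(t))$ for $0\le t\le1$, with $\sigma(t)$ close to $\tau t$ and $y(t)\in D$. We have $|\dot y|\le C|\pi\dot z|$, and $z(1)=z(0)$ gives $P(y(1))=y(0)$. Thus
$$
|P(y(1))-y(1)|\le\|\dot y\|_{L^1}.
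$$
Slide the points of $z$ along flow lines until $z$ becomes the path $y$ followed by the flow line from $y(1)$ to $P(y(1))$. This does not change $\int_z\alpha$, since $R\rfloor\omega=0$. It follows that $\CA_\gamma(z)-F(y(1))$ is the integral of $\alpha$ over a loop in $D$ of length at most $2\|\dot y\|_{L^1}$. By Stokes' theorem this integral is $O(\|\dot y\|_{L^1}^2)$. Together with \eqref{eq:Floj} and $2(1-\theta)\ge1$, this proves \eqref{eq:loj} for $\CA_\gamma$ near $\gamma$.

In particular $\CA_\gamma$ vanishes on all closed orbits near $\gamma$. So $\CA_\gamma(z)$ equals the $\omega$-area of the short cylinder to $z$ from \emph{any} nearby closed orbit. Cover $\CO_T$ by finitely many such neighborhoods and take the least $\theta$. On a sufficiently small neighborhood of $\CO_T$ the local functions then agree.
\end{proof}

\begin{lem}[Analytic Approximation]\label{lem:approx}
Every triad $(\omega,\lambda,J)$ is a $C^\infty$-limit of triads $(\omega+d\alpha_i,\lambda,J_i)$ with $\omega+d\alpha_i$ real analytic and $\alpha_i\to0$ in $C^\infty$.
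\end{lem}

\begin{proof}
Give $M$ a real analytic structure and a real analytic metric. Truncate the expansion of $\omega$ in eigenforms of the Hodge Laplacian. The truncations are analytic, closed and cohomologous to $\omega$, and they converge in $C^\infty$. Hodge theory supplies the $\alpha_i$, and polar decomposition on $\xi$ supplies the $J_i$.
\end{proof}

\section{Stable structures without Morse-Bott approximation}\label{sec:nondense}

In this section $M$ is connected and $n\ge2$.

\subsection{First integrals of a stable pair}

The flow of a stable pair preserves both $\omega$ and $\lambda$. It therefore preserves the endomorphism $A$ of $\xi$ defined by $d\lambda=\omega(A\cdot,\cdot)$, and the polynomial
$$
p(\mu)=\frac{\lambda\wedge(d\lambda-\mu\omega)^n}{\lambda\wedge\omega^n}.
$$
On an open set where $p$ has simple real roots $g_1<\dots<g_n$, these roots are smooth first integrals. Define $X\in\xi$ by $X\rfloor\omega=dg_n$, and put
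$$
b_k=dg_1(A^kX),\qquad \Phi=(g_1,\dots,g_n,b_0,\dots,b_{n-1}).
$$
The vector field $X$ is invariant under the flow, so $\Phi$ is an $\R^{2n}$-valued first integral. A $C^2$-small change of the stable pair changes the $g_j$ by a $C^1$-small amount, and hence changes $\Phi$ by a $C^0$-small amount.

\subsection{The model}

Choose two disjoint positively transverse knots. Each has a neighborhood $S^1\times B$, with $B\subset\R^{2n}$ a small ball, on which the contact structure is the kernel of $\lambda_{\rm st}=dt+\sum x_j\,dy_j$. Choose a contact form $\lambda_0$ that equals $\lambda_{\rm st}$ near the first knot and $\lambda_{\rm st}/(1+\sum x_jy_j)$ near the second. Put $\omega=d\lambda_0$.

Near the first knot $R=\del_t$. Near the second, $R$ projects to the Hamiltonian vector field of $\sum x_jy_j$, so the second knot is a hyperbolic closed orbit.

We now work near the first knot. For constants $c_1<\dots<c_n$ and $\kappa>0$, let
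\begin{gather*}
g_1=c_1+x_1+\kappa Q,\qquad Q=\tfrac12x_n^2+\sum_{j<n}x_jy_j,\\
g_j=c_j+x_j\quad(1<j<n),\qquad g_n=c_n+y_1+\dots+y_n ,
\end{gather*}
and let $h_j=\int_0^{x_j}g_j\,dx_j$. With a cutoff $\chi$ on $B$ equal to $1$ near $0$, define
$$
\lambda=\lambda_0+\chi\sum_j(h_j-x_j)\,dy_j .
$$
The added form is pulled back from $B$. Hence $(\omega,\lambda)$ is stable, and so is every pair on the segment joining it to $(\omega,\lambda_0)$.

Near the knot $d\lambda=\sum dh_j\wedge dy_j$, so $p(\mu)=\det(\del h/\del x-\mu)$. The matrix $\del h/\del x$ is triangular with diagonal entries $g_j$. Thus the $g_j$ are indeed the roots of $p$.

\begin{lem}\label{lem:indep}
For large $\kappa$, the map $\Phi$, regarded as a map on $B$, is a local diffeomorphism at $0$.
\end{lem}

\begin{proof}
Identify $\xi$ with $TB$. At the origin $d\lambda=\sum c_j\,dx_j\wedge dy_j$ and $X=\sum\del_{x_j}$. So the vectors
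$$
v_k=A^kX(0)=\sum_j c_j^k\,\del_{x_j},\qquad 0\le k<n,
$$
form a basis of the span of the $\del_{x_j}$. The parameter $\kappa$ enters $h_1$ through a cubic term, so it does not affect the $1$-jets of $A$ and $X$ at $0$. Therefore
$$
db_k(0)=\kappa\operatorname{Hess}Q(v_k,\cdot)+(\text{terms independent of }\kappa).
$$
The covectors $\operatorname{Hess}Q(v_k,\cdot)$ have the same span as $dy_1,\dots,dy_{n-1},dx_n$. The covectors $dg_j(0)$ are $dx_1,\dots,dx_{n-1}$ and $\sum dy_j$. Together they form a basis, so $\det d\Phi(0)$ is a polynomial in $\kappa$ with nonzero coefficient of $\kappa^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nondense}]
Fix such a $\kappa$ and a small closed ball $B'$ on which $\Phi$ is an embedding. Let $(\omega',\lambda')$ be stable and $C^2$-close to $(\omega,\lambda)$. Its first integral $\Phi'$ is smooth and $C^0$-close to $\Phi$ on $S^1\times B'$. By degree theory, some ball about $\Phi(0)$ lies in the image of $\Phi'$ and misses $\Phi'(S^1\times\del B')$.

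Choose a regular value in this ball. Its preimage is a nonempty closed one-manifold tangent to $R'$, hence a union of closed orbits. The return map of such an orbit preserves $\Phi'$, which is a local coordinate system on a transverse disc. So this return map is the identity. By Lemma \ref{lem:null} there is a $T>0$ for which the interior $U$ of $\Fix(\phi'^{\,T})$ is nonempty.

Suppose $\omega'$ is Morse-Bott or analytic, and let $x\in\overline U$. The return map of the $T$-periodic orbit through $x$ fixes open sets arbitrarily close to $x$. Under either hypothesis it is then the identity near $x$, and Lemma \ref{lem:null} gives $x\in U$. Since $M$ is connected, $\phi'^{\,T}$ is the identity of $M$. But the hyperbolic orbit persists under $C^1$-small perturbations of $R$. This is a contradiction.
\end{proof}

\part{Energy estimates and compactness}\label{part:an}

This part is arranged as follows.
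\begin{itemize}
\item Section \ref{sec:flux} proves the a priori bound on the Hofer energy.
\item Section \ref{sec:subseq} shows that cylinders of small energy are locally close to orbit cylinders.
\item Section \ref{sec:three} contains the three-interval estimates and the proof of Theorem \ref{thm:conv}.
\item Section \ref{sec:compact} proves Theorem \ref{thm:compact}.
\item Section \ref{sec:cob} treats cobordisms and hypersurfaces.
\end{itemize}

\section{The a priori bound on the Hofer energy}\label{sec:flux}

\subsection{Computational preparation}

In a conformal coordinate $s+it$, equation \eqref{eq:CR} reads
$$
\pi w_t=J\pi w_s,\qquad \lambda(w_t)=a_s,\qquad \lambda(w_s)=-a_t .
$$
Hence the forms $w^*\omega$, $da\wedge w^*\lambda$ and $w^*d\lambda$ have densities $|\pi w_s|^2$, $|\nabla a|^2$ and $\Delta a$ respectively. Splitting $w_s$ and $w_t$ along $\R\{R\}\oplus\xi$ gives
\begin{equation}\label{eq:Delta}
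|\Delta a|\le K|\pi w_s|^2+\e\,|\nabla a|\,|\pi w_s|
\end{equation}
with $K$ and $\e$ as in \eqref{eq:Ke}.

Let $u$ be proper over $I$, and orient each regular level $\{a=r\}$ as the boundary of $\{a\le r\}$. Then $w^*\lambda$ is positive along it. Stokes' theorem and the coarea formula give
$$
\ell(r')-\ell(r)=\int_{\{r<a<r'\}}w^*d\lambda,\qquad
\int\varphi(a)\,da\wedge w^*\lambda=\int\varphi\,\ell\,dr .
$$
Since $\Delta a=0$ almost everywhere on each level set of $a$, the first formula extends $\ell$ continuously to $I$. The second shows that $H(u)=\sup\ell$.

For a compact interval $I'\subset I$, let $x(I')$ be the $\omega$-energy of $u$ on $a^{-1}(I')$. By \eqref{eq:Delta} and the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:osc}
\osc_{I'}\ell\le Kx(I')+\e\Big(x(I')\int_{I'}\ell\,dr\Big)^{1/2}.
\end{equation}
Estimates of this kind underlie the area bounds of \cite{FH}. When $\e>0$, the square root prevents us from summing \eqref{eq:osc} over arbitrarily many intervals of small energy. We treat those intervals differently.

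\subsection{Intervals of small energy}

\begin{lem}\label{lem:slab}
Fix any triad $(\omega_0,\lambda_0,J_0)$, and let $\CP_0$ be its set of sums of periods. Given $T_1,\rho>0$, there are $\hbar>0$ and a neighborhood of the triad with the following property. Let $u$ be a solution for a triad in this neighborhood, proper over $I$, and let $I'\subset I$ be a compact interval of length between $1$ and $2$. If $\ell\le T_1$ on $I'$ and $x(I')\le\hbar$, then $\ell(I')$ lies in the $\rho$-neighborhood of $\CP_0$.
\end{lem}

\begin{proof}
For a regular value $r$, let $\nu(r)$ be the integral of $|\pi dw|$ along the level $\{a=r\}$, that is, the length of its $\xi$-component. By the coarea formula
$$
\int_{I'}\nu\,dr=\int_{a^{-1}(I')}|\pi w_s|\,|\nabla a|\le(2T_1\hbar)^{1/2}.
$$
Choose a regular value $r\in I'$ with $\nu(r)\le(2T_1\hbar)^{1/2}$.

Parametrize the image of each component of this level by $\lambda$-length. We obtain closed curves $c_i:[0,\tau_i]\to M$ with
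$$
\dot c_i=R(c_i)+\pi\dot c_i,\qquad \sum\tau_i=\ell(r),\qquad \sum\nu_i=\nu(r),
$$
where $\nu_i=\int|\pi\dot c_i|$. Compare $c_i$ with the flow $\phi_0$ of $R_0$. Gronwall's inequality gives
\begin{equation}\label{eq:gron}
\dist\big(\phi_0^{\tau_i}(c_i(0)),c_i(0)\big)\le C\big(\nu_i+\tau_i\|R-R_0\|_{C^0}\big),
\end{equation}
where $C$ depends only on $T_1$ and the fixed triad.

Let $\tau_0$ be the constant in \eqref{eq:short} for $\phi_0$. If $\tau_i\le\tau_0$, then \eqref{eq:short} and \eqref{eq:gron} give $\tau_i\le C\nu_i$ once $R$ is close to $R_0$. These components together contribute at most $C\nu(r)$ to $\ell(r)$.

There are at most $T_1/\tau_0$ other components. By \eqref{eq:gron} and compactness of $M\times[\tau_0,T_1]$, each of their $\tau_i$ is as close as we like to a period of $\phi_0$, provided $\hbar$ and the neighborhood are small. Hence $\ell(r)$ is within $\rho/2$ of $\CP_0$. By \eqref{eq:osc}, we also have $\osc_{I'}\ell<\rho/2$ for small $\hbar$.
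\end{proof}

\subsection{Proof of Theorem \ref{thm:flux}}

Put $T_1=T+K_0E_0+\delta$. By Lemma \ref{lem:null}, the set $\CP_0\cap[0,T_1+1]$ is compact and has measure zero. Choose $\rho\in(0,1)$ so that its closed $\rho$-neighborhood $O$ has measure at most $\delta/4$. Let $\psi(y)$ be the measure of $[0,y]\setminus O$. Then $\psi$ is $1$-Lipschitz and is constant on every interval contained in $O$. Moreover
\begin{equation}\label{eq:psi}
y'-y\le\psi(y')-\psi(y)+\delta/4\qquad(0\le y\le y').
\end{equation}

Take $\hbar$ and a neighborhood $\CU$ from Lemma \ref{lem:slab}. The fixed triad has $\e=0$, so we can shrink $\CU$ until all its triads satisfy
\begin{equation}\label{eq:U}
|K-K_0|E_0+\e\big(2T_1E_0(1+E_0/\hbar)\big)^{1/2}\le\delta/4 .
\end{equation}

Suppose the conclusion fails. By continuity there is an $r_1$ with
$$
\ell(r_1)=\ell(r_0)+K_0E(u)+\delta
$$
and with $\ell\le T_1$ between $r_0$ and $r_1$. Divide the interval between them into intervals $I_k$ of length between $1$ and $2$. If it is shorter than $1$, keep it as a single interval. Call $I_k$ \emph{good} if its length is at least $1$ and $x(I_k)\le\hbar$, and \emph{bad} otherwise.

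On a good interval $\ell$ takes values in $O$, so $\psi\circ\ell$ is constant there. There are at most $1+E_0/\hbar$ bad intervals. Summing \eqref{eq:osc} over these, and using the Cauchy-Schwarz inequality and \eqref{eq:U}, we obtain
$$
\psi(\ell(r_1))-\psi(\ell(r_0))\le\sum_{\rm bad}\Big(Kx(I_k)+\e\big(2T_1x(I_k)\big)^{1/2}\Big)\le K_0E(u)+\delta/4 .
$$
Now \eqref{eq:psi} gives $\ell(r_1)-\ell(r_0)\le K_0E(u)+\delta/2$, a contradiction. \qed

\section{Subsequence convergence on long cylinders}\label{sec:subseq}

We fix a triad, not necessarily stable, and a number $T>0$. The arguments of this section go back to Hofer \cite{hofer}. We include them to make clear that they do not use stability. Recall that for solutions of \eqref{eq:CR} a gradient bound implies interior bounds on all higher derivatives.

\begin{lem}\label{lem:reg}
There are $\hbar_0,C>0$ such that every solution on the unit disc with $H\le T$ and $E\le\hbar_0$ satisfies $|du(0)|\le C$.
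\end{lem}

\begin{proof}
Otherwise there are solutions with $E\to0$ and $|du(0)|\to\infty$. Hofer's point selection lemma, rescaling and translation in $\R$ produce a nonconstant solution on $\C$ with bounded gradient, $E=0$ and $H\le T$. By \eqref{eq:Delta} its component $a$ is harmonic. Hence $a$ is affine, and it is nonconstant because $\pi dw=0$. But then $\int\varphi(a)|\nabla a|^2=\infty$ for every admissible $\varphi$.
\end{proof}

Write $Z_k=[k,k+1]\times S^1$ and $Z=Z_{k_0}\cup\dots\cup Z_{k_1}$.

\begin{hypo}\label{hypo}
The solution $u$ is defined on the $N$-neighborhood of $Z$ in $\R\times S^1$, satisfies $H(u)\le T$, and has $\omega$-energy at most $\hbar$ on each $Z_k$ in its domain.
\end{hypo}

\begin{lem}\label{lem:alt}
For each small $\rho>0$ there are $N$ and $\hbar\le\hbar_0$ such that Hypothesis \ref{hypo} has the following consequences. All derivatives of $u$ are uniformly bounded on $Z$, and one of two alternatives holds.
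\begin{enumerate}
\item \emph{(Short loops)} $|du|\le\rho$ on $Z$.
\item \emph{(Long loops)} $|w_s|\le\rho$ on $Z$, and each loop $w(s,\cdot)$ in $Z$ is within $C^1$-distance $\rho$ of $\CO_T$.
\end{enumerate}
\end{lem}

\begin{proof}
The bounds follow from Lemma \ref{lem:reg}. Consider any sequence with $N\to\infty$ and $\hbar\to0$, centered at points of $Z$. After translations, a subsequence converges to a solution on $\R\times S^1$ with bounded gradient, $E=0$ and $H\le T$.

Its component $a$ is harmonic with bounded gradient, so $a=\tau s+{\rm const}$. Consequently $w_s=0$, $w_t=\tau R(w)$ and $|\tau|=H\le T$. The limit is thus constant or is the cylinder over an element of $\CO_T$. This proves the dichotomy for each single loop.

The number $\int w(s,\cdot)^*\lambda$ is continuous in $s$. It is close to $0$ in the first case, and its absolute value exceeds $\tau_0/2$ in the second. So the same case occurs for all $s$.
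\end{proof}

\section{The three-interval estimates}\label{sec:three}

In this section $\omega$ is Morse-Bott or real analytic. We assume Hypothesis \ref{hypo}, with $N$ and $\hbar$ given by Lemma \ref{lem:alt} for a sufficiently small $\rho$. Constants do not depend on $k_0$, $k_1$ or $u$. Norms without a subscript are those of $L^2(S^1)$.

\subsection{Cylinders of short loops}

\begin{prop}\label{prop:short}
In the case of short loops, the numbers $z_k=\int_{Z_k}|du|^2$ satisfy
\begin{equation}\label{eq:zdecay}
z_k\le 3^{-(k-k_0)}z_{k_0}+3^{-(k_1-k)}z_{k_1}.
\end{equation}
Moreover
$$
\diam u(Z)+\Big(\int_Z|du|^2\Big)^{1/2}\le C\sup_{Z_{k_0}\cup Z_{k_1}}|du| .
$$
\end{prop}

\begin{proof}
We claim that $z_k\le\frac14(z_{k-1}+z_{k+1})$ for $k_0<k<k_1$ if $\rho$ is small. Suppose not, and take counterexamples with $\rho\to0$, shifted so that $k=0$. The images of $Z_{-1}\cup Z_0\cup Z_1$ have diameters tending to zero, so after translation they lie in a fixed chart and converge to a point. In this chart subtract the center of mass and divide by $\sqrt{z_0}$.

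The resulting maps $v_i$ are bounded in $W^{1,2}$ on $Z_{-1}\cup Z_0\cup Z_1$. With respect to the limiting constant complex structure, $\bar\del v_i\to0$ in $L^2$. By elliptic estimates a subsequence converges weakly, and strongly in $W^{1,2}(Z_0)$, to a holomorphic map $v$ with
$$
\int_{Z_0}|dv|^2=1,\qquad \int_{Z_{-1}\cup Z_1}|dv|^2\le4 .
$$
But $dv$ is an orthogonal sum of modes $e^{2\pi m(s+it)}$ with $m\neq0$. For each mode the ratio of the second integral to the first is $2\cosh(4\pi m)>4$. This contradiction proves the claim.

The right side of \eqref{eq:zdecay} satisfies the reverse of the claimed inequality and dominates $z_k$ at $k_0$ and $k_1$. So \eqref{eq:zdecay} follows from the discrete maximum principle, as in \cite[Lemma 9.4]{MT}. The last assertion follows by summing the elliptic estimate $\sup_{Z_k}|du|^2\le C(z_{k-1}+z_k+z_{k+1})$ after taking square roots.
\end{proof}

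\subsection{The $\xi$-component}

We now assume the case of long loops, with $\rho$ so small that Proposition \ref{prop:loj} applies to every loop. Put
$$
\CA(s)=\CA(w(s,\cdot)),\qquad e(s)=\|\pi w_s\|^2=\|\pi w_t\|^2 .
$$
By \eqref{eq:loj},
\begin{equation}\label{eq:ode}
\CA'=e,\qquad |\CA|^{1-\theta}\le C\sqrt e .
\end{equation}
Where $\CA\neq0$ we have
$$
\frac{d}{ds}\big(\operatorname{sign}(\CA)\,|\CA|^\theta\big)=\theta|\CA|^{\theta-1}e\ge c\sqrt e .
$$
The zero set of the monotone function $\CA$ is an interval, and $e=0$ in its interior. Therefore
\begin{equation}\label{eq:xi}
\int_{s_0}^{s_1}\sqrt e\,ds\le C\big(|\CA(s_0)|^\theta+|\CA(s_1)|^\theta\big).
\end{equation}

\subsection{The Reeb component}

The Reeb component of $w_s$ is $-a_t$. Define
$$
y_k=\int_k^{k+1}\|a_t\|\,ds,\qquad p_k=\int_{k-1}^{k+2}\sqrt e\,ds .
$$

\begin{lem}[Inhomogeneous Three-Interval Inequality]\label{lem:three}
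For $k_0<k<k_1$,
$$
y_k\le\tfrac14(y_{k-1}+y_{k+1})+Cp_k .
$$
\end{lem}

\begin{proof}
Let $v$ be obtained from $a$ by subtracting its center of mass on each circle $\{s\}\times S^1$, and put $f=\Delta v$. By \eqref{eq:Delta} and the gradient bound, $\|f\|\le C\sqrt e$. The zeroth Fourier coefficient of $f$ vanishes. Define $v^1$ by the Fourier coefficients
$$
v^1_m(s)=-\frac1{4\pi|m|}\int_{k-1}^{k+2}e^{-2\pi|m||s-s'|}f_m(s')\,ds'\qquad(m\ne0).
$$
Then $\Delta v^1=f$ on $[k-1,k+2]\times S^1$, and Minkowski's inequality gives $\|\del_tv^1(s)\|\le Cp_k$ for all $s$.

The function $h=a_t-\del_tv^1$ is harmonic there and has mean zero on each circle. Its coefficients satisfy $h_m(s-1)+h_m(s+1)=2\cosh(2\pi m)\,h_m(s)$. Hence
$$
\|h(s)\|\le\tfrac14\big(\|h(s-1)\|+\|h(s+1)\|\big)\qquad(k\le s\le k+1).
$$
Integrating over $[k,k+1]$ and restoring $\del_tv^1$ proves the lemma.
\end{proof}

\begin{prop}\label{prop:long}
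In the case of long loops, put $\beta=\sup|w_s|$, taken over $Z_{k_0}\cup Z_{k_1}$. Then
$$
\int_{k_0}^{k_1+1}\|w_s\|\,ds+E(u|_Z)\le C\beta^\theta .
$$
\end{prop}

\begin{proof}
By \eqref{eq:ode}, \eqref{eq:xi} and $\beta\le1$, the integral of $\sqrt e$ over $[k_0,k_1+1]$ is at most $C\beta^\theta$. Since $e$ is bounded, this also controls the energy. Summing Lemma \ref{lem:three} over $k_0<k<k_1$ gives
$$
\sum_{k=k_0}^{k_1}y_k\le C\Big(y_{k_0}+y_{k_1}+\int_{k_0}^{k_1+1}\sqrt e\,ds\Big)\le C\beta^\theta .
$$
Finally $\|w_s\|\le\sqrt e+\|a_t\|$.
\end{proof}

\subsection{Convergence at a puncture}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Take $T\ge H(u)$. The energy of $u$ on $Z_k$ tends to zero, so Hypothesis \ref{hypo} holds for large $k_0$ and all $k_1$. In the case of short loops, let $k_1\to\infty$ in \eqref{eq:zdecay}. Then $du$ decays exponentially, so $u$ has finite area and converges to a point. The puncture is removable by the usual theorem \cite[Chapter 4]{MS}.

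In the case of long loops, Lemma \ref{lem:alt} with $\rho\to0$ shows that $\sup_{Z_k}|w_s|\to0$. By Proposition \ref{prop:long}, the path $s\mapsto w(s,\cdot)$ has finite $L^2$-length. All derivatives are bounded, so it converges in $C^\infty$, and the limit $\gamma$ lies in $\CO_T$. Also $a_s=\lambda(w_t)\to\tau$.

For the rate, note that $\CA$ increases to $0$. By \eqref{eq:ode}, $|\CA|'\le-c|\CA|^{2-2\theta}$. With \eqref{eq:xi} this gives
$$
\int_s^\infty\sqrt e=O\big(s^{-\theta/(1-2\theta)}\big)
$$
if $\theta<\frac12$, and exponential decay if $\theta=\frac12$. Put $Y_k=\sum_{j\ge k}y_j$. Summing Lemma \ref{lem:three} from $k$ to $\infty$ and using $Y_{k+1}\le Y_k$, we obtain
$$
Y_k\le\tfrac13Y_{k-1}+C\int_{k-1}^\infty\sqrt e\,ds .
$$
So $Y_k$ also decays like a power, respectively exponentially. The same then holds for the remaining length of the path.
\end{proof}

\section{Compactness}\label{sec:compact}

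We fill in all removable punctures. When pointed Riemann surfaces converge in the Deligne-Mumford sense, each node of the limit corresponds to necks $[0,L_i]\times S^1$ with $L_i\to\infty$. We regard a cylindrical neighborhood of a puncture as a neck with $L_i=\infty$. The \emph{regular part} of the limit is the complement of its nodes and punctures.

\begin{defn}[Convergence to a Building]\label{defn:building}
A sequence of finite energy curves $u_i=(a_i,w_i)$ \emph{converges to a holomorphic building} if, after boundedly many marked points are added, the domains converge to a stable nodal surface and the following conditions hold.
\begin{enumerate}
\item On the regular part of each component $S$, suitable $\R$-translates of $u_i$ converge in $C^\infty_{\rm loc}$ to a finite energy curve $u_S$, possibly constant.
\item For each neck, either
$$
\lim_{m\to\infty}\limsup_{i\to\infty}\ \diam u_i([m,L_i-m]\times S^1)=0,
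$$
or there is one closed orbit $\gamma$ such that, for every $l$,
$$
\lim_{m\to\infty}\limsup_{i\to\infty}\ \sup_{m\le s\le L_i-m}\dist_{C^l}(w_i(s,\cdot),\gamma)=0 .
$$
\item $\lim E(u_i)=\sum_SE(u_S)$.
\end{enumerate}
\end{defn}

In the first case of (2), the adjacent curves meet at an ordinary node. In the second they are asymptotic to the same orbit, and $a_i$ is monotone along the neck because $\del_sa_i=\lambda(\del_tw_i)$. The description by levels in \cite{BEHWZ} is recovered as follows. Group together the components whose translations differ by bounded amounts, and insert an orbit cylinder wherever a neck passes through a level.

The next lemma concerns only measures on surfaces. Its proof is in Appendix \ref{app}.

\begin{lem}\label{lem:marks}
Let $\Sigma_i$ be closed Riemann surfaces of fixed genus with boundedly many punctures. Let $\mu_i$ be absolutely continuous measures on them of mass at most $E_0$, and let $\hbar>0$. After passing to a subsequence and adding boundedly many marked points, the surfaces converge to a stable nodal surface, and:
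\begin{enumerate}
\item on the regular part, $\mu_i$ converges weakly to a measure with no atom of mass $\ge\hbar$;
\item there is an $m$ such that, for large $i$, every $Z_k\subset[m,L_i-m]\times S^1$ in every neck has $\mu_i(Z_k)<\hbar$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
The last assertion is Lemma \ref{lem:approx}. Take $\CU$ from Theorem \ref{thm:flux} for the constants $E_0$, $T+1$ and $\delta=1$. Let $u_i$ be a sequence as in the statement.

By Theorem \ref{thm:conv}, each $u_i$ is proper over $\R$. Its flux tends to the total period of the positive punctures as $r\to+\infty$, and to that of the negative punctures as $r\to-\infty$. Theorem \ref{thm:flux} therefore gives
$$
H(u_i)\le T':=T+K_0E_0+2 .
$$
In particular $u_i$ has at most $2T'/\tau_0$ punctures.

Choose $N$ and $\hbar$ as in Section \ref{sec:three} for the bound $T'$, and apply Lemma \ref{lem:marks} to $\mu_i=w_i^*\omega$. By its first conclusion and Lemma \ref{lem:reg}, the gradients are locally bounded on the regular part. Passing to a subsequence gives condition (1) of Definition \ref{defn:building}, with $E(u_S)\le E_0$ and $H(u_S)\le T'$.

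By the second conclusion, Hypothesis \ref{hypo} holds on each neck outside a bounded distance from its ends. We may assume that the alternative in Lemma \ref{lem:alt} is the same for all $i$. Choose $Z$ by removing a length of about $m$ from each end of the neck. For a puncture, remove it from the finite end and let $k_1\to\infty$.

On the first and last pieces of $Z$ the maps $u_i$ converge to the adjacent limit curves, to which Theorem \ref{thm:conv} applies. At a puncture, the contribution of the last piece tends to zero as $k_1\to\infty$. Thus the right sides in Propositions \ref{prop:short} and \ref{prop:long} tend to zero when first $i\to\infty$ and then $m\to\infty$.

For short loops this is the first case of (2). For long loops it shows that all loops $w_i(s,\cdot)$ in $Z$ are $L^2$-close to the first one, and hence to the asymptotic orbit of the adjacent limit curve. The uniform derivative bounds upgrade this to $C^l$, which is the second case of (2). In both cases the energy on $Z$ tends to zero, and (3) follows.
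\end{proof}

\section{The case of cobordisms and hypersurfaces}\label{sec:cob}

Let $\varphi(r)$ be a function with
\begin{equation}\label{eq:phi}
K|\varphi|\le\tfrac12,\qquad \varphi'>0,\qquad \varphi'\ge2\e^2\varphi^2 .
\end{equation}
By \eqref{eq:Delta}, every solution satisfies
\begin{equation}\label{eq:tame}
u^*\big(\omega+d(\varphi\lambda)\big)\ \ge\ \tfrac14\,w^*\omega+\tfrac12\,\varphi'(a)\,da\wedge w^*\lambda .
\end{equation}
The same computation on a single complex line shows that $\omega+d(\varphi\lambda)$ tames $J$.

\subsection{Cobordisms}

Let $(X,\Omega)$ be a compact symplectic manifold with boundary $M_+\sqcup M_-$. Suppose that $\Omega=\omega_\pm+d(r\lambda_\pm)$ on collars $(-\rho,0]\times M_+$ and $[0,\rho)\times M_-$, for triads $(\omega_\pm,\lambda_\pm,J_\pm)$. Attach cylindrical ends to obtain $W$. Let $J$ be tamed by $\Omega$ on $X$, and be given by the triads on the collars and ends. For a curve in $W$, the energy $E$ is the integral of $\Omega$ over the part in $X$ plus that of $\omega_\pm$ over the parts in the ends. The Hofer energy is computed over the ends.

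\begin{thm}\label{thm:cob}
Fix stable triads on $M_\pm$, a number $E_0>0$, and a small $\rho>0$. The triads have neighborhoods $\CU_\pm$ with the following property. Suppose the boundary triads of $W$ lie in $\CU_\pm$, and each $\omega_\pm$ is Morse-Bott or real analytic. Then every sequence of finite energy curves in $W$ of fixed genus with $E\le E_0$ has a subsequence converging as in Definition \ref{defn:building}. Each $u_S$ takes values in $W$, without translation, or in $\R\times M_\pm$.
\end{thm}

By Lemma \ref{lem:approx}, every cobordism with stable boundary satisfies the hypothesis after a $C^\infty$-small exact perturbation of $\Omega$. It suffices to add $d(\chi\alpha_\pm)$, where the cutoff $\chi$ equals $1$ on the collars.

\begin{proof}
We first extend Section \ref{sec:subseq} to $W$. The limits in Lemmas \ref{lem:reg} and \ref{lem:alt} now lie in $\R\times M_\pm$ or in $W$. A nonconstant curve in $W$ with $E=0$ misses the interior of $X$, so it lies in one end. For our limits $a$ is then affine and bounded on one side, hence constant, and so is the curve. Both lemmas therefore remain true, and cylinders of long loops lie in the ends. Proposition \ref{prop:short} uses only bounded geometry of the target. Thus all of Section \ref{sec:three} applies, and finite energy curves in $W$ are proper.

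Choose $\rho$ and $\CU_\pm$ so that $\varphi(r)=r$ satisfies \eqref{eq:phi} on the collars. By \eqref{eq:tame}, the $\omega_\pm$-energy over a collar and the adjoining end is at most $4E_0$, and $\ell(r_0)\le2E_0/\rho$ at some level of the collar. After $\CU_\pm$ is shrunk, Theorem \ref{thm:flux} bounds the flux on the ends uniformly. The proof of Theorem \ref{thm:compact} now applies, with $\mu_i$ the energy measures. The jump of the energy density across $\del X$ is $da\wedge w^*\lambda$. It vanishes almost everywhere on $\{a=0\}$, so it does not affect the passage to the limit in (3).
\end{proof}

\subsection{Closed characteristics near a stable hypersurface}

We use Gromov's theorem \cite{gromov,MS}: for any almost complex structure on $\C P^{n+1}$ tamed by the standard form, any two points lie on a holomorphic sphere in the class of a line.

\begin{proof}[Proof of Corollary \ref{cor:weinstein}]
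Embed a ball containing $M$ symplectically in $(\C P^{n+1},\Omega)$, and let $E_0$ be the area of a line. There is a collar $(-3\rho,3\rho)\times M$ on which $\Omega=\omega_0+d(r\lambda)$, with $(\omega_0,\lambda)$ stable. Choose $J_0$, and take $\rho$ so small that $K_0\rho\le\frac14$. Let $\CU$ be given by Theorem \ref{thm:flux} for the energy bound $4E_0$, the flux bound $4E_0/\rho$, and $\delta=1$.

A hypersurface $C^1$-close to $M$ is a graph $r=h(x)$ with $h$ small in $C^1$. After replacing $r$ by $r-h$, it becomes $\{r=0\}$, and on $(-2\rho,2\rho)\times M$ we have
$$
\Omega=\omega+d(r\lambda),\qquad \omega=\omega_0+d(h\lambda).
$$
For small $h$ there is a triad $(\omega,\lambda,J)\in\CU$ with $K\rho\le\frac12$ and $2\e^2\rho^2\le1$. Fix it.

Given $L>1$, choose a diffeomorphism $\varphi:I\to(-\rho,\rho)$, with $I\supset[-L,L]$, which satisfies \eqref{eq:phi} and has $\varphi'=1$ where $|\varphi|\ge\rho/2$. To construct it, take $\varphi(r)=\eta r$ on $[-L,L]$ with $\eta$ very small, and then raise the slope to $1$ within a short interval. Transport $J$ by $\varphi$ to the collar. It is tamed by $\Omega$ there, and we extend it to a tame structure on $\C P^{n+1}$.

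Take a holomorphic line through two points on opposite sides of the collar. Its part in the collar is a solution $u$ that is proper over $I$ and meets every level. By \eqref{eq:tame}, $E(u)\le4E_0$ and $\ell(r_0)\le4E_0/\rho$ for some $r_0$. Theorem \ref{thm:flux} gives $\ell\le T_1$ on $I$, with $T_1$ independent of $L$.

Some unit interval $I'$ has $x(I')\le4E_0/L$. Suppose $\omega$ has no closed orbit, so that $\CP=\{0\}$. Lemma \ref{lem:slab}, applied to the triad $(\omega,\lambda,J)$ itself, shows that $\sup_{I'}\ell\to0$ as $L\to\infty$. The area of $u$ over $I'$ equals $x(I')+\int_{I'}\ell$, so it tends to zero. This contradicts the monotonicity lemma for holomorphic curves, because $u$ meets the middle level of $I'$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:marks}}\label{app}

This is the usual bubbling argument (compare \cite[Section 10]{BEHWZ}), phrased for measures. Add marked points to make the surfaces stable. Pass to a subsequence for which the surfaces converge and the measures converge weakly on the regular part. Added marked points count as regular points.

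Let $\mathfrak m\le E_0$ be the mass of the limit measure, not counting atoms of mass $\ge\hbar$. We modify the markings as long as (1) or (2) fails, treating (1) first and passing to subsequences as needed.

Suppose there is an atom of mass $\ge\hbar$ at a regular point $p$. Work in converging holomorphic charts, on a disc about $p$ whose limit mass away from $p$ is less than $\hbar/2$. Among the discs with center in the concentric closed disc of half the radius and with $\mu_i$-mass $\hbar/2$, let $D(\zeta_i,r_i)$ have least radius. Then $r_i\to0$ and $\zeta_i\to p$.

In the coordinate $(\zeta-\zeta_i)/r_i$, the limit measure on $\C$ has mass at least $\hbar/2$ and no atom larger than $\hbar/2$. Add two marked points with fixed distinct values of this coordinate, avoiding the limiting position of any old marked point. In the new limit $p$ becomes a node, the old components persist, and this copy of $\C$ belongs to the regular part. So $\mathfrak m$ increases by at least $\hbar/2$.

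Suppose (1) holds but (2) fails. Along a subsequence, some neck contains pieces $Z_{k_i}$ of mass $\ge\hbar$ whose distance from its ends tends to infinity. Add a marked point in $Z_{k_i}$. The new limit has an additional component whose regular part carries mass at least $\hbar$. Either $\mathfrak m$ increases by at least $\hbar$, or there is now an atom of mass $\ge\hbar$ and the previous step applies.

Thus $\mathfrak m$ never decreases, and it increases by at least $\hbar/2$ in every two steps. The process stops after boundedly many steps. \qed

\end{document}
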